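\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,total={5.8in,8.6in}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\br}{br}

\begin{document}

\title{The phase diagram of competing first passage percolation with conversion on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In first passage percolation with conversion, type 1 invades vacant sites at rate $1$ and converts to type 2 at rate $\rho$, while type 2 invades all sites at rate $\lambda$. Finn and Stauffer showed that on the tree of degree $d\geq3$, type 1 can survive for $\lambda$ slightly above $1$ and $\rho$ small. We decide survival for every pair $(\lambda,\rho)$. Type 1 can survive if and only if $\lambda<2d-3+2\sqrt{(d-1)(d-2)}$ and $\rho<\rho_c(\lambda)$, where the curve $\rho_c$ is determined by two explicit differential equations. The solution extends to all supercritical Galton--Watson trees, with no moment assumption. In particular, type 1 can survive for all $\lambda$ and $\rho$ exactly when the offspring distribution has an infinite moment of order $2/3$.
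\end{abstract}

\section{Introduction}

Consider the following growth process, due to Finn and Stauffer \cite{FS}, on a graph with root $\sigma$. Initially $\sigma$ has type 1 and the rest of the graph is vacant. A site of type 1 passes its type to each vacant neighbour at rate $1$, and converts to type 2 at rate $\rho>0$. A site of type 2 passes its type to each neighbour, whether vacant or of type 1, at rate $\lambda>0$. Type 1 \emph{survives} if it is present at every time, and \emph{dies out} otherwise. One can think of type 1 as an undetected infection, and of type 2 as a warning that circulates once a case is detected.

The main theorem of \cite{FS} concerns the tree $\T_d$ in which all degrees equal $d\geq3$. It provides an unspecified $\lambda_0>1$ such that type 1 survives with positive probability if $\lambda<\lambda_0$ and $\rho$ is small enough. The aim of this paper is to find the whole survival region, on $\T_d$ and on every Galton--Watson tree.

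The difficulty is that type 2 also moves towards the root. A branch in which type 1 grows quickly produces many conversions, and these can block type 1 in other branches. The sites reached by type 1 therefore do not form a branching process. We show that this feedback is captured by the solution of one nonlinear equation, after which survival becomes a linear problem.

\subsection{Our results}

For $m>1$, let
$$
\lambda_*(m)=2m-1+2\sqrt{m(m-1)}
$$
be the larger root of $(1+\lambda)^2=4m\lambda$, and set $\lambda_*(\infty)=\infty$.

\begin{theorem}\label{thm:regular}
Consider the model on $\T_d$ with $d\geq3$, and let $\lambda_*=\lambda_*(d-1)$. There is a continuous, strictly decreasing bijection $\rho_c:(0,\lambda_*)\to(0,d-2)$ such that type 1 survives with positive probability if and only if $\lambda<\lambda_*$ and $\rho<\rho_c(\lambda)$. It is the curve of Theorem~\ref{thm:GW} for $f(s)=s^{d-1}$.
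\end{theorem}

Thus the best possible $\lambda_0$ in \cite{FS} is $2d-3+2\sqrt{(d-1)(d-2)}$, which is about $5.83$ for $d=3$ and grows like $4d$. Note also that type 1 dies out on the critical curve.

Now consider a Galton--Watson tree whose offspring variable $\xi$ takes values in $\{0,1,2,\dots\}$, with generating function $f$ and mean $m\in(1,\infty]$. By Lemma~\ref{lem:g} below, exactly one function $g:[0,\infty)\to[0,1]$ solves
\begin{equation}\label{eq:g}
g''+(1+\lambda)g'+\lambda g=\lambda e^{-\rho t}f(g),\qquad g(0)=1,\quad g'(0)=0.
\end{equation}
Put $q(t)=e^{-\rho t}f'(g(t))$. When $q$ is integrable, let $h$ be the solution of
\begin{equation}\label{eq:h}
h''-(1+\lambda)h'+\lambda q h=0,\qquad h(0)=1,\quad h'(0)=\lambda.
\end{equation}
We say that type 1 \emph{can survive} if it survives with positive probability on almost every infinite realisation of the tree.

\begin{theorem}\label{thm:GW}
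Consider the model on a Galton--Watson tree with mean $m\in(1,\infty]$.
\begin{enumerate}
\item[(i)] If $\EE[\xi^{2/3}]=\infty$, then type 1 can survive for all $\lambda,\rho>0$.
\item[(ii)] If $\EE[\xi^{2/3}]<\infty$, then $q$ is integrable. Type 1 can survive if $h$ has a zero in $(0,\infty)$, and dies out almost surely otherwise. Moreover, there is a continuous, strictly decreasing bijection $\rho_c:(0,\lambda_*(m))\to(0,m-1)$ such that $h$ has a zero if and only if $\lambda<\lambda_*(m)$ and $\rho<\rho_c(\lambda)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Finn and Stauffer \cite[Remark 1.2]{FS} asked whether type 1 can survive for every $\lambda$ when the degrees follow a power law. Suppose $\PP(\xi>k)$ is of order $k^{-\alpha}$. For $\alpha>1$ the answer is no. For $2/3<\alpha\leq1$ it is yes, provided $\rho$ is small enough depending on $\lambda$. For $\alpha\leq2/3$ it is yes for every $\rho$. The exponent $2/3$ arises because type 2 needs three steps to return to a site through a child: infection, conversion and return. A site with $k$ children therefore keeps type 1 for a time of order $k^{-1/3}$.
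\end{remark}

We have no closed formula for $\rho_c$, but we can find its decay at $\lambda_*(m)$ up to a constant factor. The next result covers $\T_d$, with $m=d-1$.

\begin{theorem}\label{thm:asymp}
Assume $m>1$ and $\EE[\xi^2]<\infty$, and write $\lambda_*=\lambda_*(m)$. As $\lambda\uparrow\lambda_*$,
$$
\rho_c(\lambda)=\exp\left(-\frac{\beta}{\sqrt{\lambda_*-\lambda}}+O(1)\right),
\quad\text{where}\quad
\beta=\frac{\pi\sqrt{\lambda_*}\,\big(\sqrt{2m-1}-\sqrt m\big)}{(m(m-1))^{1/4}}.
$$
\end{theorem}

The optimal $\lambda_0$ can also be identified without any self-similarity. The definition of the branching number $\br(\T)$ is recalled in the appendix.

\begin{theorem}\label{thm:general}
Let $\T$ be a tree of bounded degree with $\br(\T)>1$. If $\lambda<\lambda_*(\br(\T))$ and $\rho$ is small enough, type 1 survives with positive probability. If $\lambda>\lambda_*(\br(\T))$, type 1 dies out almost surely for every $\rho>0$.
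\end{theorem}

Our arguments are specific to trees. We do not address the conjecture in \cite{FS} about $\mathbb Z^d$.

\subsection{Related work}

Removing conversion and starting with one site of type 2 gives the escape model. Kordzakhia \cite{Kor} proved that its critical value on $\T_d$ is $\lambda_*(d-1)$. Bordenave \cite{Bor} treated Galton--Watson trees and the critical case, and Kortchemski \cite{Kort} related the model to killed branching random walks. Extinction for $\lambda\geq\lambda_*$ in our setting is essentially contained in these works, since the conversion of the root alone is enough to cause it. Bordenave also estimated the near-critical survival probability by comparison with linear differential equations, following Brunet and Derrida \cite{BD}. Our proof of Theorem~\ref{thm:asymp} is in the same spirit. Beckman et al.\ \cite{Beck} found the phase diagram of a variant in which the prey dies spontaneously. There, a dead site does not spread, so distinct branches do not block each other.

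On a tree, type 1 is unaffected by the spread of type 2 to vacant sites. The model then coincides with \emph{chase-escape with conversion}, studied by Bailey et al.\ \cite{Bai}. On $\T_d$, their bounds correspond to survival for $d\lambda+\rho<1-(d-1)^{-1/d}$ and extinction for $\rho>d-2$. They gave a passage time description equivalent to our Lemma~\ref{lem:rep}, deduced monotonicity in the conversion rate, and conjectured monotonicity in the rate of type 1. The tree case of that conjecture follows from Remark~\ref{rem:mono}.

We first analyse type 2 moving towards the root, and then type 2 moving away from it. A similar separation into backward and forward tracing is used in the study of contact tracing; see M\"uller and Koopmann \cite{MK} and Okolie and M\"uller \cite{OM}. Our second moment arguments follow the method of Lyons \cite{Lyo} for quasi-independent percolation; see also \cite[Chapter 5]{LP}.

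\subsection{Overview of paper}

Section~\ref{sec:prelim} constructs the model and derives \eqref{eq:g}. Theorems~\ref{thm:regular} and~\ref{thm:GW} are proved in Section~\ref{sec:GW}, Theorem~\ref{thm:asymp} in Section~\ref{sec:asymp}, and Theorem~\ref{thm:general} in Section~\ref{sec:general}. Throughout, $c$ and $C$ are positive constants that may change from line to line.

\section{Preliminaries}\label{sec:prelim}

\subsection{Construction of the model on a tree}

Let $\T$ be a locally finite tree with root $\sigma$. Write $|x|$ for the depth of $x$, $x^-$ for its parent, and $\T(x)$ for the subtree formed by $x$ and its descendants. We use the following independent exponential variables. Each site $x$ has a conversion time $\I_x$ of rate $\rho$. Each edge $x^-x$ has a type 1 passage time $t_{1,x}$ of rate $1$, and type 2 passage times $t_{u,x}$ and $t_{d,x}$ of rate $\lambda$, used upwards (towards $\sigma$) and downwards respectively. A type 1 transmission takes place only if the sender still has type 1 and the receiver is vacant.

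Let $T_1(x)$ be the type 1 passage time of the path from $\sigma$ to $x$. Let $T_2(z\to x)$ be the type 2 passage time of the path from $z$ to $x$, with each edge taken in the direction of travel. Define
\begin{equation}\label{eq:S}
S(x)=\inf_{z\in\T}\big\{T_1(z)+\I_z+T_2(z\to x)\big\}
\end{equation}
and
$$
A=\big\{x: T_1(y)<S(y^-)\text{ for every }y\neq\sigma\text{ on the path from }\sigma\text{ to }x\big\}.
$$
First passage percolation may explode when $m=\infty$. To cover this case, we define the evolution of type 1 as the limit of its evolution on the first $n$ levels as $n\to\infty$. In the absence of explosion this is the usual process.

\begin{lemma}\label{lem:rep}
Almost surely, this limit exists, $A$ is the set of sites that ever have type 1, and each $x\in A$ has type 1 exactly during $[T_1(x),S(x))$.
\end{lemma}

\begin{proof}
Suppose first that $\T$ is finite. Let $A'$ be the set of sites that ever have type 1, and let $\tau_2(x)$ be the time at which $x$ receives type 2. The subtree $\T(y)$ is vacant until it is entered from $y^-$. Hence $y\in A'$ if and only if $y^-\in A'$ and $T_1(y)<\tau_2(y^-)$, and then $y$ receives type 1 at time $T_1(y)$. Since type 2 is never obstructed, $\tau_2(x)$ is the minimum of the terms in \eqref{eq:S} with $z\in A'$.

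Take $x\in A'$ and $z\notin A'$, and let $y$ be the first site outside $A'$ on the path from $\sigma$ to $z$. The path from $z$ to $x$ passes through $y^-$, and $T_1(z)\geq T_1(y)\geq\tau_2(y^-)$. Therefore
\begin{equation}\label{eq:useless}
T_1(z)+\I_z+T_2(z\to x)>\tau_2(y^-)+T_2(y^-\to x)\geq\tau_2(x).
\end{equation}
So $\tau_2=S$ on $A'$, and $A'=A$ by induction on the depth.

For general $\T$, let $S^y$ be the infimum defining $S(y^-)$, restricted to $z\notin\T(y)$. The omitted terms are at least $T_1(y)+t_{u,y}$, so
\begin{equation}\label{eq:Sy}
T_1(y)<S(y^-)\quad\Longleftrightarrow\quad T_1(y)<S^y.
\end{equation}
Almost surely $S^y\neq T_1(y)$, because $S^y-T_1(y^-)$ is independent of $t_{1,y}$. The infima taken over the first $n$ levels decrease to $S^y$ and $S(x)$, and the lemma follows.
\end{proof}

In particular, type 1 dies out if $A$ is finite. It survives if $A$ contains an infinite rooted subtree of bounded degree. Indeed, such a subtree has at most $N^n$ sites of depth $n$ for some $N$, and $\sum_nN^nt^n/n!<\infty$ shows that first passage percolation does not explode through sites with at most $N$ children. So $A$ contains a ray $(x_i)$ with $T_1(x_i)\to\infty$, and $x_i$ has type 1 during $[T_1(x_i),T_1(x_{i+1})]$.

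\begin{remark}\label{rem:mono}
Couple all parameters by dividing fixed rate $1$ variables by $\lambda$ or $\rho$. Then $S$ and $A$ are non-increasing in both $\lambda$ and $\rho$. After a time change, speeding up type 1 is the same as dividing $\lambda$ and $\rho$ by a common factor, so it makes $A$ stochastically larger.
\end{remark}

Let $A_y$ be the set $A$ constructed in the tree $\T(y)$ with root $y$.

\begin{lemma}\label{lem:subtree}
Let $y\neq\sigma$.
\begin{enumerate}
\item[(i)] The event $\{y\in A\}$ does not depend on $\T(y)$, on the variables inside $\T(y)$, or on $t_{d,y}$. Also, $A\cap\T(y)\subset A_y$.
\item[(ii)] If type 1 survives with positive probability on $\T(y)$, it does so on $\T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:Sy} and from restricting the infimum in \eqref{eq:S} to $\T(y)$.

For (ii), note that $\PP(y\in A)>0$. Indeed, $y\in A$ whenever $T_1(y)$ is smaller than the finitely many conversion times and type 2 passage times at, or incident to, the ancestors of $y$. Suppose $y\in A$ and $t_{d,y}>\I_y$. For $x\in\T(y)$, every term of \eqref{eq:S} with $z\notin\T(y)$ then exceeds the term $z=y$. Hence, from time $T_1(y)$, type 1 evolves in $\T(y)$ as if $y$ were the root. By (i), these two conditions have positive probability given all the variables inside $\T(y)$.
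\end{proof}

\subsection{Conversions from below}

Define
$$
U_x=\inf_{z\in\T(x)}\big\{T_1(z)-T_1(x)+\I_z+T_2(z\to x)\big\},\qquad Y_x=t_{1,x}+U_x+t_{u,x}.
$$
Thus $Y_x$ is the time type 2 needs to return to $x^-$ from $\T(x)$, counted from $T_1(x^-)$. Clearly $U_x$ is the minimum of $\I_x$ and of the $Y_y$ over the children $y$ of $x$. For a Galton--Watson tree, $\PP$ includes the randomness of the tree unless we say that the tree is fixed. We write $U$ and $Y$ for generic copies of $U_x$ and $Y_x$.

\begin{lemma}\label{lem:g}
The function $g(t)=\PP(Y>t)$ is the unique solution of \eqref{eq:g} with values in $[0,1]$.
\end{lemma}

\begin{proof}
Let $K$ be the density of $t_{1,x}+t_{u,x}$. It satisfies $K''+(1+\lambda)K'+\lambda K=0$, with $K(0)=0$ and $K'(0)=\lambda$. In terms of $u=1-g$, equation \eqref{eq:g} is therefore equivalent to
$$
u(t)=\int_0^tK(t-s)\Phi(s,u(s))\,ds,\qquad\text{where }\Phi(s,r)=1-e^{-\rho s}f(1-r).
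$$
The function $u(t)=\PP(Y\leq t)$ solves this, since the recursion for $U$ gives $\PP(U\leq s)=\Phi(s,u(s))$.

Let $u$ and $\tilde u$ be any two solutions, and let $\varepsilon>0$. The function $\Phi$ is non-decreasing in both variables and positive for $s>0$. So $\tilde u(t)<u(t+\varepsilon)$ holds at $t=0$. At a first time $t$ where it fails, we would have
$$
u(t+\varepsilon)>\int_0^tK(t-s)\Phi(s+\varepsilon,u(s+\varepsilon))\,ds\geq\tilde u(t),
$$
which is absurd. Letting $\varepsilon\downarrow0$ gives $\tilde u\leq u$, and by symmetry $\tilde u=u$.
\end{proof}

From now on, $u=1-g$ and $F(t)=\PP(U\leq t)=1-e^{-\rho t}f(g(t))$. We have $e^{-\lambda t}\leq g(t)<1$ for $t>0$. Hence $q$ is finite, positive, continuous and strictly decreasing on $(0,\infty)$, and it is integrable at infinity.

\begin{lemma}\label{lem:twothirds}
If $\lambda t\int_0^tf'(g(s))\,ds\leq1/2$, then $u(t)\leq\lambda\rho t^3$. Moreover, $q$ is integrable if and only if $\EE[\xi^{2/3}]<\infty$.
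\end{lemma}

\begin{proof}
Since $K(s)\leq\lambda s$, the density of $Y$ satisfies $u'(s)\leq\lambda sF(t)$ for $s\leq t$. Under the stated hypothesis,
$$
F(t)\leq\rho t+1-f(g(t))=\rho t+\int_0^tf'(g(s))u'(s)\,ds\leq\rho t+\tfrac12F(t).
$$
Thus $F(t)\leq2\rho t$, and $u(t)\leq\lambda t^2F(t)/2\leq\lambda\rho t^3$.

Consequently, if $q$ is integrable then $u(t)\leq Ct^3$ near $0$. On the other hand, we always have $u(t)\geq\PP(t_{1,x}+\I_x+t_{u,x}\leq t)\geq ct^3$ near $0$. For fixed $b>0$ and small $\delta>0$, the integral $\int_0^\delta k(1-bt^3)^{k-1}dt$ is of order $k^{2/3}$. So $\int_0^\delta f'(1-bt^3)\,dt$ is finite exactly when $\EE[\xi^{2/3}]$ is. As $f'$ is increasing, both implications follow.
\end{proof}

When $m<\infty$, let $\gamma=\gamma(\lambda)$ be the positive root of $(\gamma+1)(\gamma+\lambda)=m\lambda$, and put $\chi=u'+(\gamma+1+\lambda)u$. Then $\chi\geq u$, $\chi(0)=0$, and \eqref{eq:g} becomes
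\begin{equation}\label{eq:chi}
\chi'-\gamma\chi=\lambda(F-mu).
\end{equation}
Since $F\leq\rho t+mu$, integration gives
\begin{equation}\label{eq:upper}
u(t)\leq\chi(t)\leq\lambda\gamma^{-2}\rho e^{\gamma t}.
\end{equation}
In particular, $g\to1$ and $q\to m$ uniformly on bounded intervals as $\rho\downarrow0$.

\section{Survival on Galton--Watson trees}\label{sec:GW}

\subsection{Roadmap of proof of Theorem~\ref{thm:GW}}

Let $Z_n$ be the number of sites of $A$ at depth $n$. Along a fixed path, the side branches act as independent conversion clocks. This expresses $\EE[Z_n]$ through the powers of a compact positive operator (Section~\ref{sec:path}). Its leading eigenvalue $\Lambda$ gives $\EE[Z_n]$ up to a constant factor, and $\Lambda>1$ exactly when $h$ has a zero (Section~\ref{sec:eigen}).

It remains to show that the first moment decides survival, despite the interaction between branches. For $\Lambda>1$, we use the fact that this interaction can only harm type 1 to bound the second moment (Section~\ref{sec:survival}). For $\Lambda\leq1$, we resample the conversion times of one level (Section~\ref{sec:extinction}).

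\subsection{Type 1 along a path}\label{sec:path}

For $t\in[0,\infty]$ and $s\in[0,\infty)$, let
$$
\kappa(t,s)=\frac{e^{-(1+\lambda)s}+\lambda e^{-(1+\lambda)(s-t)^+}}{1+\lambda},
\qquad
M_wv(t)=\int_0^\infty\kappa(t,s)w(s)v(s)\,ds,
$$
where $w\geq0$ is a weight function. The kernel is non-decreasing in $t$, and
\begin{equation}\label{eq:kappa}
e^{-(1+\lambda)s}=\kappa(0,s)\leq\kappa(t,s)\leq\min\big\{1,\;e^{(1+\lambda)t}\kappa(0,s)\big\}.
\end{equation}
Fix a tree and a path $\sigma=x_0,x_1,\dots,x_n$ with $n\geq1$. For $i<n$, let $W_i$ be the minimum of $\I_{x_i}$ and of the $Y_y$ over the children $y\neq x_{i+1}$ of $x_i$. Put $w_i(t)=\PP(W_i>t)$.

\begin{lemma}\label{lem:path}
We have
$$
\PP(x_n\in A)=\int_0^\infty e^{-s}w_0(s)\,\big(M_{w_1}\cdots M_{w_{n-1}}\one\big)(s)\,ds.
$$
\end{lemma}

\begin{proof}
Let $R_i=S^{x_{i+1}}-T_1(x_i)$. Then $R_i=\min\{W_i,D_i\}$, where $D_0=\infty$ and $D_i=R_{i-1}-t_{1,x_i}+t_{d,x_i}$. By \eqref{eq:Sy}, $x_{i+1}\in A$ if and only if $x_i\in A$ and $R_i>t_{1,x_{i+1}}$. The $W_i$ are independent of each other and of the passage times on the path. Hence, for $t\geq0$, the functions $H_i(t)=\PP(x_i\in A,\,D_i>t)$ satisfy $H_0=\one$ and
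$$
H_{i+1}(t)=\PP\big(x_i\in A,\ R_i>t_{1,x_{i+1}}+(t-t_{d,x_{i+1}})^+\big)=\int_0^\infty k(t,s)w_i(s)H_i(s)\,ds.
$$
Here $k(t,\cdot)$ is the density of $t_{1,x}+(t-t_{d,x})^+$, namely
$$
k(t,s)=e^{-\lambda t-s}+\int_0^{\min\{t,s\}}\lambda e^{-\lambda(t-r)}e^{-(s-r)}\,dr=e^{t-s}\kappa(s,t).
$$
Write $\PP(x_n\in A)=H_n(0)$ as an $n$-fold integral. The factors $e^{t-s}$ telescope and $\kappa(\cdot,0)=1$, which gives the formula.
\end{proof}

We return to the Galton--Watson tree. For $N\leq\infty$, let $Z_n^N$ count the sites of $A$ at depth $n$ whose strict ancestors all have at most $N$ children. Let
$$
q_N(t)=e^{-\rho t}\,\EE\big[\xi g(t)^{\xi-1};\,\xi\leq N\big],
$$
so that $Z_n^\infty=Z_n$ and $q_\infty=q$. If $x_i$ has $j$ children, there are $j$ choices for $x_{i+1}$, and $w_i(t)$ has average $e^{-\rho t}g(t)^{j-1}$ over the side branches. These branches are independent, and the formula of Lemma~\ref{lem:path} is linear in each $w_i$. Summing over paths gives
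\begin{equation}\label{eq:mean}
\EE[Z_n^N]=\int_0^\infty e^{-s}q_N(s)\,\big(M_{q_N}^{n-1}\one\big)(s)\,ds.
\end{equation}

\subsection{The leading eigenvalue}\label{sec:eigen}

Let $\Q$ be the set of integrable, continuous, strictly decreasing functions $w:(0,\infty)\to(0,\infty)$. It contains $q_N$ for all large finite $N$. For $w\in\Q$, let $\Lambda(\lambda,w)$ be the spectral radius of $M_w$ on $C([0,\infty])$ with the supremum norm. By \eqref{eq:kappa},
\begin{equation}\label{eq:bounds}
0<\int_0^\infty e^{-(1+\lambda)s}w(s)\,ds\leq\Lambda(\lambda,w)\leq\int_0^\infty w(s)\,ds.
\end{equation}

\begin{lemma}\label{lem:eigen}
Let $w\in\Q$ and $\Lambda=\Lambda(\lambda,w)$. Let $h_w$ solve \eqref{eq:h} with $w$ in place of $q$.
\begin{enumerate}
\item[(i)] There are $c,C>0$ such that $c\Lambda^n\leq M_w^n\one\leq C\Lambda^n$ for all $n$.
\item[(ii)] $\Lambda$ is continuous in $(\lambda,w)$, where $\Q$ carries the $L^1$ norm.
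\item[(iii)] $\Lambda>1$ if and only if $h_w$ has a zero. If $\Lambda=1$, then $h_w$ and $h_w'$ are bounded.
\item[(iv)] If $(\lambda_1,w_1)\neq(\lambda_2,w_2)$, with $\lambda_1\leq\lambda_2$ and $w_1\geq w_2$, then $\Lambda(\lambda_1,w_1)>\Lambda(\lambda_2,w_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $t\mapsto\kappa(t,\cdot)w$ is continuous from $[0,\infty]$ to $L^1$, so $M_w$ is compact by the Arzel\`a--Ascoli theorem. Theorem~\ref{thm:KR} gives a non-zero $v\geq0$ with $M_wv=\Lambda v$. This equation shows that $v$ is non-decreasing and $v(0)>0$. We normalise $v(0)=1$. Then $v/\|v\|\leq\one\leq v$, which proves (i).

The operator $M_w$ depends continuously on $(\lambda,w)$ in norm. If a positive operator $M$ satisfies $\|M-M_w\|\leq\varepsilon$, then $|Mv-\Lambda v|\leq\varepsilon\|v\|\,v$. Iterating, the spectral radius of $M$ is within $\varepsilon\|v\|$ of $\Lambda$. This proves (ii).

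Differentiating the eigenvalue equation gives
$$
v'(t)=\frac\lambda\Lambda\int_t^\infty e^{-(1+\lambda)(s-t)}w(s)v(s)\,ds.
$$
Hence $v'>0$, $v'(0)=\lambda$, $v'(t)\to0$ as $t\to\infty$, and
\begin{equation}\label{eq:v}
v''-(1+\lambda)v'+\lambda\Lambda^{-1}wv=0.
\end{equation}
Since $h_w$ and $v$ have the same initial data, computing their Wronskian yields
$$
\Big(\frac{h_w}{v}\Big)'(t)=\lambda\Big(\frac1\Lambda-1\Big)\frac{e^{(1+\lambda)t}}{v(t)^2}\int_0^te^{-(1+\lambda)s}w(s)h_w(s)v(s)\,ds.
$$
If $\Lambda\leq1$, then $h_w/v$ is non-decreasing as long as it is positive, so it never vanishes. If $\Lambda=1$, then $h_w=v$. If $\Lambda>1$ and $h_w$ were always positive, we would have $(h_w/v)'\leq-c$ on $[1,\infty)$, which is impossible. This proves (iii).

For (iv), consider $J=e^{-t}(\lambda v-v')$. It vanishes at $0$ and at $\infty$, and $J'=\lambda e^{-t}v\,(w/\Lambda-1)$. As $w$ is strictly decreasing, $J$ first increases and then decreases, so $J>0$ on $(0,\infty)$. Therefore $p=v'/(\lambda v)$ takes values in $(0,1)$ on $(0,\infty)$, with $p(0)=1$ and $p(\infty)=0$. By \eqref{eq:v},
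$$
p'=p+\lambda p(1-p)-w/\Lambda.
$$
Let $p_i$ and $\Lambda_i$ correspond to $(\lambda_i,w_i)$, and suppose $\Lambda_1\leq\Lambda_2$. Then $\delta=p_2-p_1$ satisfies $\delta(0)=0$ and
$$
\delta'=\big(1+\lambda_2(1-p_1-p_2)\big)\delta+\Big[(\lambda_2-\lambda_1)p_1(1-p_1)+\frac{w_1}{\Lambda_1}-\frac{w_2}{\Lambda_2}\Big].
$$
The square bracket is continuous, non-negative and not identically zero, so $\delta$ is eventually positive. The coefficient of $\delta$ tends to $1+\lambda_2$, so $\delta$ is also eventually increasing. This contradicts $\delta(\infty)=0$.
\end{proof}

The constant $\lambda_*$ appears when the weight is close to a constant.

\begin{lemma}\label{lem:constant}
Let $1<b<\infty$. If $\lambda\geq\lambda_*(b)$ and $w\in\Q$ satisfies $w\leq b$, then $\Lambda(\lambda,w)\leq1$. If $\lambda<\lambda_*(b)$ and $w_j\in\Q$ converge to $b$ uniformly on bounded intervals, then $\Lambda(\lambda,w_j)>1$ for large $j$.
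\end{lemma}

\begin{proof}
The function $\varphi=e^{-(1+\lambda)t/2}h_w$ solves
\begin{equation}\label{eq:phi}
\varphi''+\Big(\lambda w-\frac{(1+\lambda)^2}4\Big)\varphi=0,\qquad\varphi(0)=1,\quad\varphi'(0)=\frac{\lambda-1}2.
\end{equation}
We also have
\begin{equation}\label{eq:omega}
\lambda b-\frac{(1+\lambda)^2}4=\frac14\big(\lambda_*(b)-\lambda\big)\big(\lambda-\lambda_*(b)^{-1}\big).
\end{equation}
In the first case, $\varphi'(0)>0$ and $\varphi$ is convex while it is positive, so it has no zero. In the second case we may assume $\lambda>1$, by Lemma~\ref{lem:eigen}(iv). Then \eqref{eq:omega} is positive, so the solutions for $w_j$ converge on bounded intervals to a non-zero sinusoid. They therefore change sign for large $j$. In both cases we conclude by Lemma~\ref{lem:eigen}(iii).
\end{proof}

\subsection{Survival}\label{sec:survival}

\begin{lemma}\label{lem:survival}
Type 1 can survive if $q$ is not integrable, or if $q$ is integrable and $\Lambda(\lambda,q)>1$.
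\end{lemma}

\begin{proof}
Since $q_N\uparrow q$, we can fix a finite $N$ with $\theta=\Lambda(\lambda,q_N)>1$. This follows from \eqref{eq:bounds} in the first case and from Lemma~\ref{lem:eigen}(ii) in the second. By \eqref{eq:mean} and Lemma~\ref{lem:eigen}(i), the mean $a_n=\EE[Z_n^N]$ lies between $c\theta^n$ and $C\theta^n$.

Let $x\neq x'$ be counted by $Z_n^N$. Let $z$ be their last common ancestor, and let $y,y'$ be the children of $z$ leading to $x,x'$. Then $z$ is counted by $Z_{|z|}^N$ and has at most $N$ children. Moreover, $x\in A_y$ and $x'\in A_{y'}$ by Lemma~\ref{lem:subtree}(i). By the same lemma, whether $z$ is counted does not depend on anything in $\T(z)$. Given the number of children of $z$, the models on $\T(y)$ and $\T(y')$ are independent copies of the original model. Hence
$$
\EE\big[(Z_n^N)^2\big]\leq a_n+N^2\sum_{j=0}^{n-1}a_j\,a_{n-j-1}^2\leq C\theta^{2n}.
$$
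By the Cauchy--Schwarz inequality, $\PP(Z_n^N>0)\geq c$ for all $n$. These events decrease in $n$. So, with positive probability, $A$ contains a ray of sites with at most $N$ children each, and type 1 survives.

Let $r<1$ be the probability of the set of trees on which type 1 dies out almost surely. This set contains all finite trees, and $r\leq f(r)$ by Lemma~\ref{lem:subtree}(ii). Thus $r$ is the probability that the tree is finite.
\end{proof}

\subsection{Extinction}\label{sec:extinction}

Whether a site of depth $n$ belongs to $A$ depends on arbitrarily deep parts of other branches. For this reason we do not explore $A$ level by level, and use the following comparison instead.

\begin{lemma}\label{lem:compare}
Replace the conversion times $\I$ by positive times $\I^*$ that differ from them at finitely many sites, and let $S^*$ and $A^*$ be the resulting objects. If $\I_z^*\leq\I_z$ for all $z\in A$, then $A^*\subset A$.
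\end{lemma}

\begin{proof}
Let $x\in A$. The argument for \eqref{eq:useless}, with $A$ and $S$ in place of $A'$ and $\tau_2$, shows that each term of \eqref{eq:S} with $z\notin A$ is strictly larger than $S(x)$. Deleting finitely many such terms does not change the infimum, so $S^*(x)\leq S(x)$. Now, if $y\in A^*$ and $y^-\in A$, then $T_1(y)<S^*(y^-)\leq S(y^-)$, and so $y\in A$. The lemma follows by induction on the depth.
\end{proof}

\begin{lemma}\label{lem:extinction}
If $q$ is integrable and $\Lambda(\lambda,q)\leq1$, then $A$ is almost surely finite.
\end{lemma}

\begin{proof}
By \eqref{eq:mean} and Lemma~\ref{lem:eigen}(i), $C_0=\sup_n\EE[Z_n]$ is finite. Let $B_x>0$ be the minimum of $\I_x$ and of the $t_{1,y}$ over the children $y$ of $x$. For $\ell\geq1$ and $\delta>0$, let $E_n$ be the event that $1\leq Z_n\leq\ell$ and $B_x>\delta$ for all $x\in A$ of depth $n$. Markov's inequality and Lemma~\ref{lem:subtree}(i) give
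\begin{equation}\label{eq:En}
\PP(Z_n>0)\leq\PP(E_n)+C_0/\ell+C_0\,\PP(B_\sigma\leq\delta).
\end{equation}

Resample the conversion times at depth $n$ independently, and mark the new objects with a star. Suppose $E_n$ occurs and $\I_x^*<\delta$ for all $x\in A$ of depth $n$. Then $A^*\subset A$ by Lemma~\ref{lem:compare}. Every site of $A^*$ at depth $n$ now converts before it can infect a child, so $Z_{n+1}^*=0$. Also $Z_n^*>0$. Otherwise $\I=\I^*$ on $A^*$, and Lemma~\ref{lem:compare} with the roles exchanged gives $A\subset A^*$, contrary to $Z_n>0$.

The starred model has the same law as the original one, so
$$
(1-e^{-\rho\delta})^\ell\,\PP(E_n)\leq\PP(Z_n>0,\ Z_{n+1}=0).
$$
The events on the right are disjoint for different $n$, and hence $\PP(E_n)\to0$. To finish, let $n\to\infty$ in \eqref{eq:En}, and then let $\ell\to\infty$ and $\delta\downarrow0$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:regular} and~\ref{thm:GW}}

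\begin{proof}[Proof of Theorem~\ref{thm:GW}]
Part (i) and the criterion in part (ii) follow from Lemmas~\ref{lem:twothirds}, \ref{lem:eigen}(iii), \ref{lem:survival} and~\ref{lem:extinction}. It remains to assume $\EE[\xi^{2/3}]<\infty$ and to describe the set where $\Lambda_{\lambda,\rho}=\Lambda(\lambda,q)$ exceeds $1$.

Under the coupling of Remark~\ref{rem:mono}, $Y$ is non-increasing in $\lambda$ and $\rho$. So $q$ is non-increasing in $\lambda$ and strictly decreasing in $\rho$. If both parameters change by a factor of at most $1+\varepsilon$, then so does $Y$. As $g$ is continuous, $q$ depends continuously on $(\lambda,\rho)$ pointwise, and in $L^1$ by dominated convergence. By Lemma~\ref{lem:eigen}, $\Lambda_{\lambda,\rho}$ is continuous and strictly decreasing in each variable. We now find its behaviour at the boundary of the quadrant.

\emph{Large $\rho$ or large $\lambda$.} As $\rho\to\infty$, we have $\Lambda_{\lambda,\rho}\to0$ by \eqref{eq:bounds}. Next fix $\rho$, and let $\bar q$ be the function $q$ at $\lambda=1$. For $\lambda\geq1$ and every $n$,
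$$
\Lambda_{\lambda,\rho}^n\leq\|M_q^n\one\|\leq\int_{(0,\infty)^n}\prod_{i=1}^n\bar q(s_i)\prod_{i=1}^{n-1}\kappa(s_i,s_{i+1})\,ds_1\cdots ds_n.
$$
As $\lambda\to\infty$, $\kappa(t,s)$ tends to the indicator of $\{s\leq t\}$, so the right side tends to $(\int\bar q)^n/n!$. Since $n$ is arbitrary, $\Lambda_{\lambda,\rho}\to0$.

\emph{Small $\lambda$.} A path $(x_i)$ in $A$ has $t_{1,x_{i+1}}<\I_{x_i}$ for all $i$. Thus $\EE[Z_n]\leq(m/(1+\rho))^n$, and $\Lambda_{\lambda,\rho}\leq m/(1+\rho)$. Since $g(t)\geq e^{-\lambda t}$, Fatou's lemma in \eqref{eq:bounds} shows that $\Lambda_{\lambda,\rho}\to m/(1+\rho)$ as $\lambda\downarrow0$. Hence $\sup_\lambda\Lambda_{\lambda,\rho}>1$ if and only if $\rho<m-1$.

\emph{Small $\rho$.} We claim that $\sup_\rho\Lambda_{\lambda,\rho}>1$ if and only if $\lambda<\lambda_*(m)$. For $m<\infty$, this follows from \eqref{eq:upper} and Lemma~\ref{lem:constant}. For $m=\infty$, suppose the supremum is finite. By \eqref{eq:bounds}, $\int_0^1f'(g(s))\,ds$ is then bounded for $\rho\leq1$. Lemma~\ref{lem:twothirds} gives $t_0\in(0,1]$ such that $u(t)\leq\lambda\rho t^3$ for all $t\leq t_0$ and $\rho\leq1$. So $f'(g)\to\infty$ uniformly on $(0,t_0]$ as $\rho\downarrow0$, a contradiction.

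It follows that, for fixed $\lambda$, the equation $\Lambda_{\lambda,\rho}=1$ has one solution $\rho_c(\lambda)$ if $\lambda<\lambda_*(m)$, and none otherwise. For fixed $\rho$, it has one solution if $\rho<m-1$, and none otherwise. So $\rho_c$ is a strictly decreasing bijection between the stated intervals, and is therefore continuous. The region below it is $\{\Lambda_{\lambda,\rho}>1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Each of the $d$ subtrees attached to the root of $\T_d$ is the Galton--Watson tree with $\xi\equiv d-1$. If $\Lambda_{\lambda,\rho}>1$, type 1 survives on $\T_d$ with positive probability by Lemma~\ref{lem:subtree}(ii). If $\Lambda_{\lambda,\rho}\leq1$, then $A$ is almost surely finite by Lemmas~\ref{lem:extinction} and~\ref{lem:subtree}(i).
\end{proof}

\section{Behaviour near $\lambda_*$}\label{sec:asymp}

In this section $\EE[\xi^2]<\infty$ and $\lambda\in[1,\lambda_*]$, and constants depend only on the law of $\xi$. Put
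$$
L=\gamma^{-1}\log(1/\rho),\qquad V(t)=\lambda\big(m-q(t)\big)\geq0.
$$
We first show that conversions from below take effect at time $L+O(1)$.

\begin{lemma}\label{lem:front}
There are $C,c_1>0$ such that, for all small $\rho$, we have $V(t)\leq Ce^{-\gamma(L-t)}$ for $t\geq0$ and $V(t)\geq2c_1^2$ for $t\geq L+1$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:upper}, because $m-q(t)\leq m\rho t+f''(1)u(t)$.

For the second, use $1-f(1-u)\geq mu-Cu^2$ and $u\leq\chi$ in \eqref{eq:chi} to get
$$
\chi'-\gamma\chi\geq\lambda(1-e^{-\rho t})f(g)-C\chi^2.
$$
On $[0,1]$ we have $f(g)\geq f(e^{-\lambda_*})>0$ and $\chi^2\leq C\rho^2$. Hence $\chi(1)\geq c\rho$ for small $\rho$. The same inequality gives $(1/\chi)'\leq-\gamma/\chi+C$. So, for $t\geq L\geq1$,
$$
\frac1{\chi(t)}\leq\frac{e^{-\gamma(t-1)}}{c\rho}+\frac C\gamma\leq C.
$$
Integrating $u'+(\gamma+1+\lambda)u=\chi$ over $[L,L+1]$ gives $u(L+1)\geq c$. Therefore $V(t)\geq m-f'(1-c)>0$ for $t\geq L+1$.
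\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
Let $\lambda\uparrow\lambda_*$ and take $\rho=\rho_c(\lambda)$, which tends to $0$. Define $\omega>0$ by $\omega^2=\lambda m-(1+\lambda)^2/4$, so that $\omega\to0$. Let $\varphi=e^{-(1+\lambda)t/2}h$. Since $\Lambda_{\lambda,\rho}=1$, Lemma~\ref{lem:eigen}(iii) shows that $\varphi>0$ and that $\varphi,\varphi'\to0$ at infinity. By \eqref{eq:phi}, $\varphi''=(V-\omega^2)\varphi$. We claim that
\begin{equation}\label{eq:L}
L=\pi/\omega+O(1).
\end{equation}

For the upper bound, take $\psi(t)=\sin(\pi t/L)$. Integration by parts gives
$$
0\leq\int_0^L\Big(\psi'-\frac{\varphi'}\varphi\psi\Big)^2dt=\int_0^L\big((\psi')^2+(V-\omega^2)\psi^2\big)\,dt.
$$
Using $\psi(t)\leq\pi(L-t)/L$ and Lemma~\ref{lem:front}, we obtain $\omega^2\leq\pi^2L^{-2}+CL^{-3}$, and so $\omega L\leq\pi+C/L$. Either $L\leq\pi/\omega$ or $1/L<\omega/\pi$. In both cases $L\leq\pi/\omega+C$.

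For the lower bound, put $\ell=L+1$ and assume $\omega\leq c_1$. On $[\ell,\infty)$ we have $\varphi''\geq c_1^2\varphi$, so $e^{-c_1t}(\varphi'+c_1\varphi)$ is non-decreasing there. It tends to $0$, and hence $\varphi'(\ell)/\varphi(\ell)\leq-c_1$.

Choose $\theta\in(0,\pi/2)$ with $\omega\cot\theta=(\lambda-1)/2$, so that $\theta\leq C\omega$. If $\omega\ell+\theta\geq\pi$, then $L\geq\pi/\omega-C$. Otherwise $\varphi_0(t)=\sin(\omega t+\theta)$ is positive on $[0,\ell]$. The Wronskian $\varphi'\varphi_0-\varphi\varphi_0'$ vanishes at $0$ and has derivative $V\varphi\varphi_0\geq0$ on this interval. Thus
$$
\omega\cot(\omega\ell+\theta)\leq\varphi'(\ell)/\varphi(\ell)\leq-c_1.
$$
This forces $\pi-\omega\ell-\theta\leq\omega/c_1$, and again $L\geq\pi/\omega-C$. We have proved \eqref{eq:L}.

It follows that $\log(1/\rho_c(\lambda))=\pi\gamma/\omega+O(1)$. By \eqref{eq:omega},
$$
\frac{\pi\gamma}\omega=\frac1{\sqrt{\lambda_*-\lambda}}\cdot\frac{2\pi\gamma(\lambda)}{\sqrt{\lambda-1/\lambda_*}}.
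$$
The last factor is smooth at $\lambda_*$. Its value there is $\beta$, because $\lambda_*-1/\lambda_*=4\sqrt{m(m-1)}$ and $\gamma(\lambda_*)=\sqrt{\lambda_*}\,(\sqrt{2m-1}-\sqrt m)$.
\end{proof}

\section{Behaviour on trees of bounded degree}\label{sec:general}

Fix a tree $\T$ in which every site has at most $\Delta\geq2$ children. Let $g$ solve \eqref{eq:g} with $f(s)=s^\Delta$, and put $w_*=e^{-\rho t}g^{\Delta-1}\in\Q$. Adding sites can only decrease the variables $Y_y$. So the weights of Lemma~\ref{lem:path} satisfy $w_*\leq w_i\leq e^{-\rho t}$ along every path of $\T$.

\begin{lemma}\label{lem:quasi}
There is $C=C(\lambda,\rho,\Delta)$ such that, for all sites $x,x'$ of equal depth with last common ancestor $z$,
$$
\PP(x\in A,\ x'\in A)\leq C\,\frac{\PP(x\in A)\,\PP(x'\in A)}{\PP(z\in A)}.
$$
\end{lemma}

\begin{proof}
We may assume $x\neq x'$. Let $\sigma=x_0,\dots,x_n=x$ be the path to $x$, and set $v_n=\one$ and $v_j=M_{w_j}v_{j+1}$. These functions are non-decreasing. With $c_0=\int_0^\infty e^{-(1+\lambda)s}w_*(s)\,ds$, we obtain from \eqref{eq:kappa} that
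$$
v_j(0)\geq c_0v_{j+1}(0)\qquad\text{and}\qquad v_j(t)\leq e^{(1+\lambda)t}v_j(0).
$$
Choose $s_0$ with $\int_{s_0}^\infty e^{-\rho s}ds\leq c_0/2$. Splitting the integral defining $v_j$ at $s_0$ gives
$$
\|v_j\|\leq s_0e^{(1+\lambda)s_0}v_{j+1}(0)+\tfrac12c_0\|v_{j+1}\|.
$$
The ratios $r_j=\|v_j\|/v_j(0)$ therefore satisfy $r_n=1$ and $r_j\leq C+r_{j+1}/2$. So they are bounded, uniformly over all paths.

By Lemma~\ref{lem:path}, for $1\leq j<n$ we have $\PP(x\in A_{x_j})\leq\|v_{j+1}\|\leq Cv_j(0)$. The resulting bound is trivial for $j=n$. The same lemma gives, for $1\leq j\leq n$,
$$
\PP(x\in A)\geq c_0v_j(0)\,\PP(x_{j-1}\in A)\geq c\,\PP(x_{j-1}\in A)\,\PP(x\in A_{x_j}).
$$
Let $y,y'$ be the children of $z$ leading to $x,x'$. By Lemma~\ref{lem:subtree}(i),
$$
\PP(x\in A,\ x'\in A)\leq\PP(z\in A)\,\PP(x\in A_y)\,\PP(x'\in A_{y'}).
$$
Applying the previous inequality to both $x$ and $x'$ completes the proof.
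\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Suppose $\lambda<\lambda_*(\br(\T))$, and choose $b\in(1,\br(\T))$ with $\lambda<\lambda_*(b)$. By \eqref{eq:upper}, $bw_*\to b$ uniformly on bounded intervals as $\rho\downarrow0$. So, for small $\rho$, Lemma~\ref{lem:constant} shows that $\theta=\Lambda(\lambda,w_*)$ satisfies $b\theta>1$. Lemmas~\ref{lem:path} and~\ref{lem:eigen}(i) give $\PP(z\in A)\geq c\theta^{|z|}$ for all $z$.

Let $\mu$ be the flow of Lemma~\ref{lem:flow}, and put
$$
X_n=\sum_{x\in A,\ |x|=n}\frac{\mu(x)}{\PP(x\in A)}.
$$
Then $\EE[X_n]=1$. By Lemma~\ref{lem:quasi},
$$
\EE[X_n^2]\leq C\sum_{z\in\T}\frac{\mu(z)^2}{\PP(z\in A)}\leq C\sum_{j\geq0}(b\theta)^{-j}<\infty.
$$
Hence $A$ is infinite with positive probability, and type 1 survives on this event.

Now suppose $\lambda>\lambda_*(\br(\T))$, so that $b=(1+\lambda)^2/(4\lambda)>\br(\T)$. If $x\in A$, then $T_1(x)<\I_\sigma+T_2(\sigma\to x)$. A Chernoff bound with parameter $(\lambda-1)/2$ gives
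$$
\PP(x\in A\mid\I_\sigma)\leq e^{(\lambda-1)\I_\sigma/2}\,b^{-|x|}.
$$
So, given $\I_\sigma$, there are cutsets that meet $A$ with arbitrarily small probability. If $A$ is infinite it meets every cutset. Thus $A$ is almost surely finite.
\end{proof}

\appendix

\section{Appendix: Standard results}

\begin{theorem}[Krein and Rutman \cite{KR}]\label{thm:KR}
Let $X$ be a compact metric space, and let $M$ be a compact linear operator on $C(X)$ that preserves non-negativity. If the spectral radius of $M$ is positive, then it is an eigenvalue with a non-negative eigenfunction.
\end{theorem}

A \emph{cutset} of an infinite locally finite tree $\T$ is a set of sites that meets every ray from the root. The branching number $\br(\T)$ is the supremum of the $b$ for which $\inf_\Pi\sum_{x\in\Pi}b^{-|x|}>0$, where $\Pi$ ranges over cutsets. The next statement follows from the max-flow min-cut theorem; see \cite[Chapter 3]{LP}.

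\begin{lemma}\label{lem:flow}
If $1<b<\br(\T)$, there is $\mu:\T\to[0,1]$ such that $\mu(\sigma)=1$, each $\mu(x)$ is the sum of $\mu$ over the children of $x$, and $\mu(x)\leq Cb^{-|x|}$ for all $x$.
\end{lemma}

\end{document}
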